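# Quantum A-Polynomials and Their Independence of Triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimofte proposed computing the quantum A-polynomial of a knot complement by eliminating variables from the quantized gluing equations of an ideal triangulation, and conjectured that the answer is a topological invariant. We show that the conjecture fails for two geometric triangulations of the figure-eight knot complement. We then prove that invariance holds once the gluing is performed in the formal neighborhood of a flat connection. This attaches to every one-cusped hyperbolic manifold a nonzero $q$-difference operator with polynomial coefficients, the same for all essential triangulations. Its classical limit is divisible by the geometric factor of the A-polynomial, and its order is at most the number of solutions of the deformed gluing equations. We also give a classical condition under which the original prescription is exact.

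> *I could be bounded in a nutshell, and count myself a king of infinite space.* — Hamlet

## 1. Introduction

The flat $SL(2,\mathbb C)$ connections on a knot complement $Y$ trace out a plane curve $A(\ell,M)=0$. Here $\ell$ is the eigenvalue of the longitude and $M=m^2$ is the squared eigenvalue of the meridian. Chern–Simons theory should replace $A$ by an operator $\hat A(\ell,M;q)$ that annihilates its wavefunctions [2], with
$$\ell M=qM\ell,\qquad q=e^\hbar .$$
The curve does not determine the operator, which has to be built from the three-manifold. We ask whether building it from tetrahedra gives an answer that depends on the three-manifold alone.

### Gluing tetrahedra

The construction of Dimofte [1] assigns the operator $z+z'^{-1}-1$ to each tetrahedron of an ideal triangulation $T$. In the left ideal they generate, one keeps the elements that commute with the edge operators $c_e$, and then sets $c_e=q$. The outcome is a left ideal $\mathcal I_T$ of operators in $\ell$ and $M$.

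Conjecture 1 of [1] states that $\mathcal I_T$ is independent of $T$. Exceptions were anticipated there for degenerate triangulations, but invariance was expected whenever the classical gluing variety is unchanged.

### What goes wrong

Let $T_2$ be the standard triangulation of the figure-eight knot complement. It yields the familiar second-order operator $\hat A_{\mathbf{4_1}}$. One 2–3 move gives a geometric triangulation $T_3$ with the same classical curve. We prove (Theorem 1) that $\mathcal I_{T_3}$ is generated by the *third*-order operator
$$\boxed{(\ell+q^{3/2}M^3)\;\frac{1}{(1-M^2)(1-qM^2)(q-M^2)}\;\ell^{-1}\hat A_{\mathbf{4_1}}\,.}\tag{1.1}$$
The extra factor is the $\hat A$-polynomial of the trefoil. It comes from a solution of the deformed gluing equations that runs off to infinity as the edges close up.

### What goes right

We therefore glue in the formal neighborhood of a flat connection $\rho$, where solutions at infinity cannot contribute. This produces a module $G_\rho$ with a distinguished vector $\Psi$. We prove three things.

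- **Invariance (Theorem 2).** The pair $(G_\rho,\Psi)$ is the same for every triangulation that sees $\rho$, provided the developed cusps form an infinite set. No smoothness or hyperbolicity is assumed.
- **Polynomiality (Theorem 3).** Let $\rho$ be generic on a one-dimensional component $\Sigma$ with $M$ nonconstant, and let $A_\Sigma$ be the corresponding factor of $A$. Then the annihilator of $\Psi$ is generated by a nonzero polynomial operator $\hat A_\Sigma$, independent of $T$, with
$$\boxed{A_\Sigma\ \text{divides}\ \hat A_\Sigma|_{q=1},\qquad \deg_\ell A_\Sigma\le \operatorname{ord}\hat A_\Sigma\le D_T .}\tag{1.2}$$
Here $D_T$ counts solutions of the gluing equations for generic $M$ and generic edge holonomies. Every element of $\mathcal I_T$ is a left multiple of $\hat A_\Sigma$.
- **Exactness (Theorem 4).** If no solution escapes and $\ell$ separates the solutions, the original prescription gives the invariant answer, and its classical limit has no extra factor involving $\ell$.

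### Earlier work

The gluing module implicit in [1] was developed in [3, 4, 5]. Garoufalidis–Yu [6] and Panitch–Park [5] constructed maps between such modules in one direction of a Pachner move. The module itself can change under the move [4]. Our identities (4.2) and (4.3) are versions of these maps, and the point here is that they become isomorphisms after completion.

Brown and Jordan [7] defined an invariant ideal by skein theory and showed that it is *contained* in an ideal computed from a triangulation. They also observed, for the trefoil, that the order of elimination and specialization matters.

Garoufalidis, Storzer and Wheeler [8] proved invariance of the perturbative series at the complete hyperbolic structure, using subdivisions of the Epstein–Penner decomposition. For all essential triangulations, invariance of the one-loop term follows from Kalelkar–Schleimer–Segerman [9] together with [10, 11]. The connectivity theorem of [9] is our main topological input, and we use it in the same way. Completion in $\hbar$ is standard in deformation quantization, and has been applied to skein modules by Gunningham and Safronov [12].

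To our knowledge, neither the counterexample nor an invariant operator satisfying (1.2) has appeared before.

We set up the algebra in Section 2 and give the counterexample in Section 3. Section 4 proves invariance. Section 5 extracts the operator and lists what remains open.

## 2. Gluing with operators

Throughout, $Y$ is a compact connected oriented three-manifold bounded by a torus, and $T$ is an ideal triangulation with $N$ tetrahedra. We omit hats on elementary operators. Scalars lie in $K=\overline{\mathbb Q}(q^{1/n})$, with $n$ sufficiently divisible, and "$q=1$" means $q^{1/n}=1$.

### 2.1 Tetrahedra and edges

Each tetrahedron carries operators with
$$[Z,Z']=[Z',Z'']=[Z'',Z]=\hbar,\qquad Z+Z'+Z''=\varpi:=i\pi+\hbar/2 .\tag{2.1}$$
Their exponentials generate an algebra $\mathbb T$ of Laurent polynomials over $K$, in which
$$zz'=qz'z,\qquad z'z=-z''^{-1}\qquad(\text{and cyclically}).\tag{2.2}$$
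Put $L=z+z'^{-1}-1$. Since $z'L=-(z'+z''^{-1}-1)$, the left ideal generated by $L$ is cyclically symmetric. Let $\mathcal H=\mathbb T/\sum_i\mathbb TL_i$, and let $\Psi$ be the class of $1$. For each tetrahedron,
$$z'^{-1}\Psi=(1-z)\Psi,\qquad z''\Psi=(1-z^{-1})\Psi .\tag{2.3}$$

Because $z^{k+1}\Psi=(1-q^{-k}z'^{-1})z^k\Psi$, every element of $\mathcal H$ can be written as
$$f(z_1',\dots,z_N')\,(z_1\cdots z_N)^{-k}\,\Psi\tag{2.4}$$
for a Laurent polynomial $f$. The function $\prod_i(q/z_i';q)_\infty$ is annihilated by the $L_i$, and substituting it for $\Psi$ makes (2.4) nonzero whenever $f\ne0$. We may therefore identify $\Psi$ with this function. In particular $1-q^kz_i'$ acts injectively on $\mathcal H$. By symmetry, so do $1-q^kz_i$ and $1-q^kz_i''$.

For an edge $e$, let $C_e$ be the sum of the operators around it, and put
$$E_e=C_e-2\varpi,\qquad c_e=e^{C_e}=qe^{E_e}.$$
An essential simple normal curve on the boundary torus determines the signed sum of the corners that it cuts off. Call this sum $U$ for a meridian and $V$ for a longitude. We use the following standard facts [13, 14], [1, §5.2–5.3].

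- The $E_e$ commute with each other and with $U$ and $V$, and $[V,U]=2\hbar$.
- We have $\sum_e E_e=0$, and the linear parts of $E_1,\dots,E_{N-1},U,V$ are independent.
- Modulo the $E_e$, the operators $U$ and $V$ depend only on the homology classes of the curves.
- If the longitude is trivial in $H_1(Y;\mathbb Z/2)$, as we assume, some $v=V/2+\sum a_eE_e$ with $a_e\in\mathbb Q$ has integer coefficients in the $Z_i,Z_i'$ [14, Theorem 4.2].

Set $M=e^U$ and $\ell=-e^v$. On each component of the gluing variety, $\ell$ is a square root of the longitudinal holonomy up to a constant root of unity. That constant is a convention, and we fix it in the same way whenever two triangulations are compared.

### 2.2 Elimination

Let $\mathbb D=K(M)[\ell^{\pm1}]$. Every left ideal of $\mathbb D$ is principal. The *order* of an operator is the difference between its highest and lowest powers of $\ell$. We normalize generators to have coprime polynomial coefficients, so that their classical limits are nonzero. Define
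$$\mathcal I_T=\mathbb D\cdot\big\{\,P|_{c_e=q}\ :\ P\in K[\ell^{\pm1},M^{\pm1},c_1^{\pm1},\dots,c_{N-1}^{\pm1}],\ \ P\Psi=0\,\big\}.\tag{2.5}$$

In [1] the elimination takes place in the larger ring $S^{-1}\mathbb T$, where $S$ is the Ore set generated by all $1-q^kz_i$, $1-q^kz'_i$ and $1-q^kz''_i$. This sometimes allows left factors to be discarded. The next lemma ensures that our counterexample holds in that ring too.

**Lemma 1.** *Suppose that none of the $z_i,z_i',z_i''$ commutes with all the $c_e$. Then any $x\in S^{-1}\mathbb T$ that commutes with all the $c_e$ lies in $\mathbb T$. If moreover $x\in\sum_i S^{-1}\mathbb TL_i$, then $x\Psi=0$.*

*Proof.* The eigenvalues of conjugation by the $c_e$ grade $\mathbb T$ by $\mathbb Z^{N-1}$. The left ideal $J=\{a\in\mathbb T: ax\in\mathbb T\}$ is stable under conjugation, so it is graded. It contains some $\sigma\in S$. By hypothesis, $\sigma$ is a product of binomials whose two terms have different degrees. Its lexicographically highest component is therefore a monomial, which is invertible. Hence $J=\mathbb T$. The last claim holds because $S$ acts injectively on $\mathcal H$. ∎

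### 2.3 Flat connections

A *framed flat connection* $\rho$ is a representation $\pi_1Y\to PSL(2,\mathbb C)$ together with an equivariant map $\xi$ from the cusps of the universal cover to $\mathbb P^1$. These form a variety over $\mathbb Q$.

We say that $T$ *sees* $\rho$ if $\xi$ takes different values at the two ends of every lifted edge. This is an open condition. Cross-ratios identify the conjugacy classes seen by $T$ with the gluing variety
$$\mathcal V_T=\{c_e=1\}\ \subset\ \mathcal L=\{L_i=0\}\cong(\mathbb C\setminus\{0,1\})^N .$$
Thus the components of all gluing varieties are open pieces of one finite list of components, which does not depend on $T$.

A *branch* $\Sigma$ is a one-dimensional component in this list on which $M$ is nonconstant. Its image in the $(\ell,M)$ plane has an irreducible equation $A_\Sigma=0$. If $Y$ is hyperbolic, the complete structure lies on the *geometric branch* [13]. Every *essential* triangulation, meaning one with no edge homotopic into the boundary, sees the complete structure, since distinct cusps have distinct fixed points.

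We will use the following result, whose labelling we take to be $\xi$.

**Connectivity theorem** [9]. *If $\xi$ has infinite image, any two ideal triangulations that see $\rho$ are joined by a sequence of 2–3 moves, 0–2 moves and their inverses, in which every triangulation sees $\rho$.*

### 2.4 The two moves

**The 2–3 move** replaces tetrahedra $Z,W$ by tetrahedra $X_1,X_2,X_3$ around a new edge, with $E_0=X_1+X_2+X_3-2\varpi$. Modulo $E_0$, the dictionary is [1]
$$\begin{aligned}Z&=X_3'+X_2'',& Z'&=X_1'+X_3'',& Z''&=X_2'+X_1'',\\ W&=X_2'+X_3'',& W'&=X_1'+X_2'',& W''&=X_3'+X_1''.\end{aligned}\tag{2.6}$$
The right-hand sides commute with $E_0$ and have the commutators of two independent tetrahedra. Modulo $E_0$ they obey (2.1), and they give
$$X_1=Z+W,\qquad X_2=Z'+W'',\qquad X_3=Z''+W'.\tag{2.7}$$
So the dictionary matches the old edge operators with the new ones.

It also matches $U$ and $V$. On the boundary torus, the move subdivides two triangles and flips three quadrilaterals. By (2.6) and (2.7), it preserves the total angle at each vertex of these five polygons. An arc that cuts off one vertex of angle $\theta$ contributes $\pm\theta$. An arc with two vertices of a quadrilateral on its left contributes $\theta_1+\theta_2-\varpi$, whichever diagonal is drawn.

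**The 0–2 move** opens two faces that meet along an edge $e$ and inserts two tetrahedra $Z,W$. They share a new edge of degree two, with $E_0=Z+W-2\varpi$. The edge $e$ splits into edges $e_1$ and $e_2$, which receive $Z$ and $W$ respectively. Each of the other four sides of the two faces receives either
$$\Theta:=Z'+W''\qquad\text{or}\qquad Z''+W'=-\Theta-E_0 .$$
A boundary curve that crossed one of the opened faces extends across the new tetrahedra by cutting off one of these two pairs of corners. Marking the new operators with a tilde, we have, modulo $\Theta$ and $E_0$,
$$\tilde E_{e_1}+\tilde E_{e_2}\equiv E_e,\qquad \tilde E_f\equiv E_f\ \ (f\neq e),\qquad \tilde U\equiv U,\qquad \tilde V\equiv V.\tag{2.8}$$
In the same sense, $\tilde E_{e_1}$ is $Z$ plus an operator of the old tetrahedra. Both $\Theta$ and $E_0$ commute with each other and with the old tetrahedra.

## 3. The figure-eight knot, twice

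### 3.1 Two geometric triangulations

For $T_2$ we take the data of [1]:
$$C_{\rm green}=2Z'+Z''+2W'+W'',\qquad U=Z'-W,\qquad v=Z-Z'.$$
It is shown there that $\mathcal I_{T_2}$ contains
$$\begin{aligned}\hat A_{\mathbf{4_1}}={}&q^{3/2}(1-q^3M^2)M^2+q^{5/2}(1-qM^2)M^2\ell^2\\&-(1-q^2M^2)\big(1-qM-(q+q^3)M^2-q^3M^3+q^4M^4\big)\ell .\end{aligned}\tag{3.1}$$
We confirm this independently in Section 5.5.

Let $T_3$ result from a 2–3 move across a face with two green sides. Its sides carry the pairs $(Z,W)$, $(Z',W'')$ and $(Z'',W')$, the last two being green. From (2.6) and (2.7),
$$E_{\rm green}=2X_1'-X_2'-X_3',\qquad U=X_1'-X_2',\qquad v=X_3-X_2+3U,\tag{3.2}$$
where we have added $2E_{\rm green}$ to $v$.

At the complete structure $x_1=x_2=x_3=e^{2\pi i/3}$, so $T_3$ is geometric. Its gluing variety is the irreducible curve $z(1-z)w(1-w)=1$ of $T_2$, minus the two points where $zw=1$.

Introduce
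$$s=1/x_1',\qquad d=e^{E_{\rm green}},\qquad c=x_1x_2x_3,\qquad \tau=x_3/x_2 .$$
The gluing conditions are $c=q$ and $d=1$. On functions of $(s,M,d)$, the operator $c$ sends $s\mapsto s/q$, and $\tau$ sends $M\mapsto qM$. Moreover
$$\ell=-q^{3/2}M^3\tau,\qquad \Psi=(qs;q)_\infty\,(qsM;q)_\infty\,(qsd/M;q)_\infty .\tag{3.3}$$

Lemma 1 applies: no $x_i$ commutes with $d$, and no $x_i'$ or $x_i''$ commutes with $c$. A monomial $\prod x_i^{a_i}x_i'^{\,b_i}$ commutes with $c$ and $d$ exactly when $\sum b_i=0$ and $2a_1=a_2+a_3$. Such monomials are generated by $c,d,M,\tau$. So (2.5) is precisely the ideal prescribed in [1], extended to $\mathbb D$.

### 3.2 The extra factor

**Theorem 1.** *The ideal $\mathcal I_{T_3}$ is generated by the third-order operator (1.1). In particular $\hat A_{\mathbf{4_1}}\notin\mathcal I_{T_3}$, and Conjecture 1 of [1] is false.*

*Proof.* Put $d=1$, and let $\mathcal B$ be the space of functions $r(s)\Psi$ with $r\in K(M)(s)$ regular at $s=0$. With $p(s)=(1-s)(1-sM)(1-s/M)$, we have
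$$c\Psi=p(s)\Psi,\qquad \tau\Psi=\frac{1-s/M}{1-qsM}\Psi,\qquad \tau^{-1}\Psi=\frac{1-sM}{1-qs/M}\Psi .$$
Thus $\mathcal B$ is stable under $\mathbb D$ and $c^{\pm1}$. Consequently $\mathcal I_{T_3}$ annihilates the class of $\Psi$ in $\overline{\mathcal B}=\mathcal B/(c-q)\mathcal B$.

*Step 1: the classes of $\tau^{-1}\Psi,\Psi,\tau\Psi$ in $\overline{\mathcal B}$ are independent over $K(M)$.* We follow poles, as in Gosper's algorithm. A relation reads
$$a_+\frac{1-s/M}{1-qsM}+a_0+a_-\frac{1-sM}{1-qs/M}=p(s)\,r(s/q)-q\,r(s),\tag{3.4}$$
with $r$ regular at $0$. Let $\alpha$ and $q^j\alpha$, $j\ge0$, be the first and last poles of $r$ in some $q$-orbit.

At $s=\alpha$ the function $r(s/q)$ is regular. Hence $\alpha$ is a simple pole of $r$, equal to $1/(qM)$ or $M/q$. At $s=q^{j+1}\alpha$, only $r(s/q)$ has a pole, so $p$ must vanish there. This forces $j=0$. Therefore
$$r(s)=\frac{h(s)}{(1-qsM)(1-qs/M)}\tag{3.5}$$
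for a polynomial $h$. The right side of (3.4) is then $(1-s)h(s/q)-qr(s)$, which is unbounded at $s=\infty$ unless $h=0$. The left side is bounded, so $h=0$. The two poles now give $a_\pm=0$, and then $a_0=0$.

*Step 2: a relation of order three.* Take instead $h=1/(qs)$ in (3.5), and call the resulting function $r_0$. Its pole at $s=0$ cancels on the right side of (3.4), which becomes
$$\frac{1-s}{s}-\frac1{s(1-qsM)(1-qs/M)} .$$
Matching the two residues and the value at infinity shows that (3.4) holds with
$$a_+(M)=a_-(1/M)=-\frac{q^2M^5}{(1-M^2)(1-qM^2)},\qquad a_0=-1+\frac{qM(1+M^2)}{(1-qM^2)(q-M^2)} .$$
Put $Q=a_+\tau+a_0+a_-\tau^{-1}$. Substituting (3.3) and comparing with (3.1) gives
$$Q\Psi=(c-q)\,r_0\Psi,\qquad Q=\frac{q}{(1-M^2)(1-qM^2)(q-M^2)}\,\ell^{-1}\hat A_{\mathbf{4_1}} .\tag{3.6}$$
The function $r_0\Psi$ is not in $\mathcal B$. However, the residue of $r_0$ at $0$ is independent of $M$, and $\tau\Psi/\Psi=1+O(s)$, so $(\tau-1)r_0\Psi\in\mathcal B$. Hence $(\tau-1)Q$ annihilates $\Psi$ in $\overline{\mathcal B}$. By Step 1 it generates the annihilator. Since $\tau-1=-q^{-3/2}M^{-3}(\ell+q^{3/2}M^3)$, it equals (1.1) up to a unit on the left.

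*Step 3: $\mathcal I_{T_3}$ contains a nonzero operator of order at most three.* Restore $d$, and put
$$\Psi_0=c^{-2}\Psi,\qquad \mathcal N=K(M)[d^{\pm1},s]\,\Psi_0 .$$
Then $\tau^j\Psi\in\mathcal N$ for $-1\le j\le2$. The operator $c$ raises the degree in $s$ by three, with invertible leading coefficient. So $\mathcal N$ is generated by $\Psi_0,s\Psi_0,s^2\Psi_0$ over $K(M)[c,d^{\pm1}]$.

The fiber of $\mathcal N$ at $(c,d)=(q,1)$ thus has dimension at most three, and it maps to $\overline{\mathcal B}$. By Step 1, the classes of $\tau^{-1}\Psi,\Psi,\tau\Psi$ form a basis of it. Nakayama's lemma gives a relation $\sum_{j=-1}^2g_j(M,c,d)\,\tau^j\Psi=0$ with $g_2(M,q,1)\ne0$. Its specialization lies in $\mathcal I_{T_3}$, and by Step 2 it is a unit times (1.1). ∎

Classically, the deformed gluing equation of $T_3$ at $d=1$ is the cubic $p(s)=c$. As $c\to1$, one root tends to $s=0$, where $\ell\to-M^3$. Elimination remembers this root. No nondegeneracy condition on shapes can exclude the factor $\ell+M^3$, since it also vanishes at the complete structure.

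## 4. Quantization at a flat connection

### 4.1 The local module

Fix a point $\rho\in\mathcal V_T$, with shapes $z_{i0},z'_{i0},z''_{i0}$ and boundary values $\ell_0,M_0$. From now on $Z_i,Z_i',Z_i''$ denote fluctuations around this point:
$$z=z_0e^{Z},\qquad z'=z_0'e^{Z'},\qquad z''=z_0''e^{Z''},\qquad \varpi=\hbar/2 .$$
The linear identities of Section 2 are homogeneous in the $Z$'s and $\varpi$, so they remain valid. We have $c_e=qe^{E_e}$, $M=M_0e^U$ and $\ell=\ell_0e^v$.

Let $\mathbb W=\mathbb C[[Z_i,Z_i',\hbar]]$ be the completed Weyl algebra. In it, every operator with a nonzero classical value at $\rho$ is invertible. Define
$$\mathcal H_\rho=\mathbb W\Big/\sum_i\mathbb WL_i,\qquad \boxed{G_\rho(T)=\mathcal H_\rho\Big/\sum_eE_e\,\mathcal H_\rho\,.}\tag{4.1}$$
The completed Weyl algebra $\mathbb W_\partial=\mathbb C[[U,V,\hbar]]$ acts on $G_\rho(T)$. This action is independent of the choice of paths, because the $E_e$ act as zero. We continue to write $\Psi$ for the class of $1$.

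Call a $\mathbb C[[\hbar]]$-module $F$ *flat* if it is $\hbar$-adically complete and has no $\hbar$-torsion. Its classical limit is $F/\hbar F$.

**Lemma 2.** *(a) If an endomorphism $B$ of a flat module $F$ is injective on $F/\hbar F$, then $F/BF$ is flat. (b) A map of flat modules that is bijective on classical limits is bijective.*

*Proof.* If $\hbar f=Bg$, then $g$ is divisible by $\hbar$, so $f\in BF$. Thus $F/BF$ has no torsion and $BF\cap\hbar^kF=\hbar^kBF$. It follows that $BF$ is closed, which proves (a). For (b), solve order by order in $\hbar$. ∎

Right multiplications by the $L_i$ commute, and classically they form a regular sequence. So $\mathcal H_\rho$ is flat, and its classical limit is the completed local ring of $\mathcal L$ at $\rho$.

### 4.2 The 2–3 move

Suppose that $\tilde T$ comes from $T$ by a 2–3 move and that both see $\rho$. Through (2.6), the algebra $\mathbb W$ of $T$ acts on $F=\tilde{\mathcal H}_\rho/E_0\tilde{\mathcal H}_\rho$. This module is flat by Lemma 2(a). Using (2.2) and (2.3), with $c_0=x_1x_2x_3$,
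$$\begin{aligned}(z+z'^{-1}-1)\tilde\Psi&=x_3'\big(x_2''-x_1'^{-1}x_3-x_3'^{-1}\big)\tilde\Psi\\&=x_3'\,(x_1x_3-x_2^{-1})\,\tilde\Psi\\&=q^{-1}(c_0-q)\,x_3'x_2^{-1}\tilde\Psi .\end{aligned}\tag{4.2}$$
This vanishes in $F$, because $c_0-q=q(e^{E_0}-1)$. Exchanging the indices $2$ and $3$ gives the same identity for $w$. Hence $\Psi\mapsto\tilde\Psi$ defines a $\mathbb W$-linear map $\mathcal H_\rho\to F$.

Its classical limit is pullback along the map $z=x_3'x_2''$, $w=x_2'x_3''$ on the surface $x_1x_2x_3=1$. This is a map of smooth surfaces with left inverse $(x_1,x_2,x_3)=(zw,z'w'',z''w')$, so it is a local isomorphism. By Lemma 2(b), $\mathcal H_\rho\cong F$.

By Section 2.4, the isomorphism matches the remaining edge operators, as well as $U$ and $V$. Therefore $G_\rho(T)\cong G_\rho(\tilde T)$.

### 4.3 The 0–2 move

Now let $\tilde T$ come from $T$ by a 0–2 move, again with both seeing $\rho$. Classically $zw=1$ implies $z'w''=1$, so $z'w''=e^\Theta$. With $c_0=zw$,
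$$(e^\Theta-1)\tilde\Psi=z'(w''-z'^{-1})\tilde\Psi=z'(z-w^{-1})\tilde\Psi=q^{-1}(c_0-q)\,z'w^{-1}\tilde\Psi .\tag{4.3}$$
Multiplying by the power series $\Theta/(e^\Theta-1)$, which commutes with $E_0$, gives
$$\Theta\tilde\Psi\in E_0\tilde{\mathcal H}_\rho .\tag{4.4}$$

Consider the map
$$\phi:\mathcal H_\rho\to F=\tilde{\mathcal H}_\rho\big/\big(E_0\tilde{\mathcal H}_\rho+\tilde E_{e_1}\tilde{\mathcal H}_\rho\big),\qquad a\Psi\mapsto a\tilde\Psi\quad(a\in\mathbb W).$$
Classically, $\tilde{\mathcal H}_\rho$ is obtained from $\mathcal H_\rho$ by adjoining power series variables $Z$ and $W$. The equation $E_0=0$ solves for $W$ and makes $\Theta$ vanish. Then $\tilde E_{e_1}=0$ solves for $Z$. By Lemma 2, $F$ is flat and $\phi$ is bijective.

By (2.8), each of $\tilde E_{e_1}+\tilde E_{e_2}$, $\tilde E_f$, $\tilde U$ and $\tilde V$ has the form $\tilde B=B+k\Theta+k'E_0$, where $B$ is its counterpart for $T$. By (4.4),
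$$\tilde B\,a\tilde\Psi=Ba\tilde\Psi+a(k\Theta+k'E_0)\tilde\Psi\equiv Ba\tilde\Psi \pmod{E_0\tilde{\mathcal H}_\rho}.$$
The same calculation applies to power series in $\tilde U$ and $\tilde V$. So $\phi$ intertwines all these operators. Dividing by the remaining edges gives $G_\rho(T)\cong G_\rho(\tilde T)$.

### 4.4 Independence of triangulation

Both isomorphisms preserve $\Psi$. Composing them along a sequence of moves supplied by the connectivity theorem proves the following.

**Theorem 2.** *Let $\rho$ be a framed flat connection whose map $\xi$ has infinite image. For any two ideal triangulations $T,\tilde T$ that see $\rho$, there is an isomorphism of $\mathbb W_\partial$-modules*
$$\boxed{G_\rho(T)\cong G_\rho(\tilde T),\qquad \Psi\mapsto\tilde\Psi .}$$

## 5. The operator

So far the invariant is a formal object in $\hbar$. We now show that $\Psi$ satisfies an equation that is polynomial in $\ell$, $M$ and $q$.

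### 5.1 Counting solutions

Let $D_T$ be the number of points in a generic fiber of the classical map
$$(M,c_1,\dots,c_{N-1}):\ \mathcal L\to(\mathbb C^*)^N .\tag{5.1}$$

**Proposition 1.** *Any $D_T+1$ elements of $\mathcal H$ are linearly dependent over $K[M^{\pm1},c_e^{\pm1}]$.*

The proof is a dimension count in the manner of Wilf and Zeilberger [15], sharpened by Khovanskii's toric treatment of complete intersections [16].

*Proof.* For a lattice polytope $B\subset\mathbb R^{2N}$, let $\mathbb T[B]$ be the span of the monomials with exponents in $B$. Let $\Delta_i$ be the Newton triangle of $L_i$, and put $B^+=B+\sum_j\Delta_j$. The space $\mathbb T[B^+]\Psi$ contains $\mathbb T[B]\Psi$, and it is a quotient of the cokernel of
$$\bigoplus_i\mathbb T\Big[B+\sum_{j\ne i}\Delta_j\Big]\to\mathbb T[B^+],\qquad (a_i)\mapsto\sum_i a_iL_i .\tag{5.2}$$
The entries of this matrix are Laurent polynomials in $q$. Its corank is therefore at most its corank at $q=1$, which we now compute.

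Choose a smooth projective toric variety whose fan refines the normal fans of all the polytopes involved. Each polytope defines a globally generated line bundle. Its lattice points give a basis of sections, and its higher cohomology vanishes [17, §3.4–3.5].

On each torus orbit, $L_i$ restricts to its truncation to a face of $\Delta_i$. These truncations involve disjoint sets of variables, so their common zero set in the orbit is empty or has codimension $N$. The $L_i$ therefore cut out a complete intersection $\overline{\mathcal L}$ in which $\mathcal L$ is dense. Its Koszul resolution, twisted by $\mathcal O(B^+)$, consists of bundles without higher cohomology. Hence the classical cokernel of (5.2) is $H^0(\overline{\mathcal L},\mathcal O(B^+))$, and its dimension is the Euler characteristic.

Now take $B=k\Pi+B_0$, where $B_0$ is fixed and $\Pi$ is the parallelepiped spanned by the exponents of $M,c_1,\dots,c_{N-1}$. The bundle $\mathcal O(\Pi)$ is the pullback of $\mathcal O(1,\dots,1)$ under the extension $\overline{\mathcal L}\to(\mathbb P^1)^N$ of (5.1). Its top self-intersection is thus $N!\,D_T$. By Riemann–Roch,
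$$\dim_K\mathbb T[k\Pi+B_0]\Psi\le D_T\,k^N+O(k^{N-1}).$$
If $\mathbb T[B_0]\Psi$ contains $r$ elements independent over $K[M^{\pm1},c_e^{\pm1}]$, the left side is at least $r(k+1)^N$. So $r\le D_T$. Since $B_0$ was arbitrary, this proves the proposition. ∎

### 5.2 The invariant

Let $\Sigma$ be a branch, and let $\rho\in\Sigma$ be *generic*, meaning that $M_0$ is transcendental. Genericity has four consequences.

1. Every triangulation that sees a point of $\Sigma$ sees $\rho$, since the points it misses are algebraic.
2. The map $\xi$ has infinite image. It takes at least four values, while the meridian acts on $\mathbb P^1$ with multiplier $M_0$ and has only two periodic points.
3. Every nonzero element of $\overline{\mathbb Q}[M,q^{1/n}]$ is a power of $\hbar$ times a unit of $\mathbb W_\partial$. So $\mathbb D$ acts on $G_\rho[\hbar^{-1}]$.
4. The point $\rho$ lies on no other component, so it is an isolated solution of $U=E_1=\dots=E_{N-1}=0$ on $\mathcal L$.

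Since $\mathcal L$ is smooth of dimension $N$, the last property makes its completed local ring a finite free module over $\mathbb C[[U,E_1,\dots,E_{N-1}]]$. Lifting a basis by Lemma 2(b), we find that
$$\mathcal H_\rho\ \text{is free of rank }\mu\ge1\text{ over }\ \mathcal O=\mathbb C[[U,E_1,\dots,E_{N-1},\hbar]],\tag{5.3}$$
where $\mu$ is the multiplicity of the solution. In particular, $G_\rho$ is free of rank $\mu$ over $\mathbb C[[U,\hbar]]$. Define
$$\boxed{\mathcal I_\Sigma=\{P\in\mathbb D:\ P\Psi=0\ \text{in}\ G_\rho[\hbar^{-1}]\}.}$$

**Theorem 3.** *The ideal $\mathcal I_\Sigma$ is independent of the generic point $\rho$ and of the triangulation. It is nonzero. For every $T$ that sees $\Sigma$, it contains $\mathcal I_T$, and its generator $\hat A_\Sigma$ satisfies (1.2).*

*Proof.* Independence of $T$ follows from Theorem 2 and properties 1 and 2. Any two generic points are conjugate under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$. This group acts coefficientwise on (4.1) and fixes $\mathbb D$, which gives independence of $\rho$. The inclusion $\mathcal I_T\subset\mathcal I_\Sigma$ holds because $c_e$ acts as $q$ on $G_\rho$.

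By Proposition 1 there is a nonzero operator
$$P=\sum_{j=0}^{D_T}a_j(M,c,q)\,\ell^j,\qquad P\Psi=0\ \text{in }\mathcal H,\tag{5.4}$$
with polynomial coefficients. It might vanish at $c=q$, so we expand it as
$$P=\sum_\alpha(c-q)^\alpha P_\alpha(\ell,M),$$
using multi-indices. Let $k$ be the least value of $|\alpha|$ with $P_\alpha\ne0$, and let $\mathfrak a=(E_1,\dots,E_{N-1})$. By (5.3),
$$\mathfrak a^k\mathcal H_\rho/\mathfrak a^{k+1}\mathcal H_\rho=\bigoplus_{|\alpha|=k}E^\alpha G_\rho .$$
Since $c_e-q=qE_e+O(E_e^2)$, the equation $P\Psi=0$ gives $P_\alpha\Psi=0$ in $G_\rho$ for every $|\alpha|=k$. Thus $\mathcal I_\Sigma$ contains a nonzero operator of order at most $D_T$.

Finally, $G_\rho$ has no $\hbar$-torsion, so $\hat A_\Sigma\Psi=0$ in $G_\rho$ itself. Reducing modulo $\hbar$ shows that the nonzero polynomial $\hat A_\Sigma|_{q=1}$ vanishes at $\rho$, and hence on $\Sigma$. It is therefore divisible by $A_\Sigma$, which also gives the lower bound on the order. ∎

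For hyperbolic $Y$, the geometric branch gives one operator common to all essential triangulations. For any $Y$ that has a branch, the intersection of the finitely many $\mathcal I_\Sigma$ is also a nonzero invariant. The classical limit of its generator is divisible by every $A_\Sigma$, whether or not a single triangulation sees all the branches.

We also obtain a precise rule for discarding left factors. Suppose that $Q'Q\in\mathcal I_\Sigma$ and that the classical limit of $Q'$ is not divisible by $A_\Sigma$. Then $Q'$ is invertible in $\mathbb W_\partial$, so $Q\in\mathcal I_\Sigma$. Since classical limits multiply, this has the following consequence.

**Corollary.** *Suppose that $P\in\mathcal I_\Sigma$ and that $A_\Sigma$ divides $P|_{q=1}$ exactly once. Then $\hat A_\Sigma$ is the right factor of $P$ of least order whose classical limit is divisible by $A_\Sigma$.*

### 5.3 When elimination is exact

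Call $T$ *tight* if, for transcendental $M_0$, its gluing equations have $D_T\geq1$ isolated solutions with $M=M_0$, and these have distinct values of $\ell$. This is a purely classical condition.

**Theorem 4.** *If $T$ is tight, then $\mathcal I_T=\bigcap_\Sigma\mathcal I_\Sigma$, the intersection being over the branches seen by $T$. Its generator has order $D_T$, and its classical limit is $\prod_\Sigma A_\Sigma$ times a function of $M$. In particular, tight triangulations that see the same branches give the same ideal.*

*Proof.* Write $D=D_T$, and let $\rho_1,\dots,\rho_D$ be the solutions. Each is a generic point of a branch. An isolated solution of multiplicity $\mu$ deforms into $\mu$ points of a generic fiber of (5.1), so all multiplicities are one. By (5.3), $\bigoplus_i\mathcal H_{\rho_i}$ is free of rank $D$ over $\mathcal O$. The values of $\ell$ are distinct, so the Vandermonde determinant and Nakayama's lemma show that $\Psi,\ell\Psi,\dots,\ell^{D-1}\Psi$ is a basis.

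The map $\mathcal H\to\mathcal H_{\rho_1}[\hbar^{-1}]$ is injective. Indeed, we can scale $f$ in (2.4) to have a nonzero classical limit, and the image is then nonzero modulo $\hbar$. By (5.3), $\mathcal H$ thus has no torsion over $K[M,c]$. We may therefore take the coefficients $a_j$ in (5.4) to be coprime.

Expanding $\ell^D\Psi$ in the basis shows that $a_D$ divides every $a_j$ in $\mathcal O$. The ring $\mathcal O$ is the completed local ring at $(M,c,q)=(M_0,1,1)$, so the same divisibility holds in the local ring. Coprimality forces $a_D(M_0,1,1)\ne0$.

Hence $P|_{c=q}$ is a nonzero element of $\mathcal I_T$ of order at most $D$. On the other hand, the classical limit of any normalized nonzero element of $\bigcap\mathcal I_\Sigma$ is divisible by $\prod A_\Sigma$, which has degree $D$ in $\ell$. So $P|_{c=q}$ generates both ideals, and its classical limit is as stated. ∎

### 5.4 The wavefunction

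When $\mu=1$, the module $G_\rho$ is freely generated by $\Psi$ over $\mathbb C[[U,\hbar]]$. So $v\Psi=f(U,\hbar)\Psi$ for a unique series $f$. We can then represent $\Psi$ by the formal WKB function
$$\mathcal Z_\rho(U)=\exp\Big(\frac1\hbar\int^U\big(\log\ell_0+f\big)\,dU\Big),$$
on which $\ell$ acts by $U\mapsto U+\hbar$. By Theorems 2 and 3, $\mathcal Z_\rho$ is annihilated by $\hat A_\Sigma$, and it is independent of the triangulation to all orders in $\hbar$, up to a factor independent of $U$. Unlike [8], we do not fix that factor.

### 5.5 Examples

**The figure-eight knot.** The function $r_0\Psi$ in (3.6) is $q^{-1}x_1'x_2^{-1}x_3^{-1}\Psi$, so (3.6) shows that $\hat A_{\mathbf{4_1}}\Psi=0$ in $G_\rho(T_3)$. The classical curve is irreducible and quadratic in $\ell$. Hence $\hat A_\Sigma=\hat A_{\mathbf{4_1}}$, and by Theorem 3 every essential triangulation gives this operator.

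For $T_2$, the deformed gluing equation is the quadratic $c\,(1-w)(Mw-1)=M^2w$. So $D_{T_2}=2$, the triangulation is tight, and Theorem 4 recovers $\mathcal I_{T_2}=\mathbb D\hat A_{\mathbf{4_1}}$. Both bounds in (1.2) are attained. For $T_3$ we have $D_{T_3}=3$ with only two solutions, so Theorem 4 fails without its hypothesis.

**Links.** Nothing in Section 4 uses the number of cusps. For $\nu$ cusps, take $\nu$ meridians and $N-\nu$ independent edges, and use the operators $\ell_a^2$. Let $\Sigma$ be a $\nu$-dimensional component on which the $M_a$ are algebraically independent. The proofs of Proposition 1 and Theorem 3 then give an invariant ideal whose codimension over $K(M_1,\dots,M_\nu)$ lies between $1$ and $D_T$.

### 5.6 What remains open

We have not shown that $\hat A_\Sigma|_{q=1}$ has no factors besides $A_\Sigma$, and we do not expect this in general. For colored Jones polynomials, an irreducible operator can have a reducible classical limit [18], and factors outside the A-polynomial can occur [19]. We prove no relation between $\hat A_\Sigma$ and the colored Jones recursion.

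Theorem 2 applies to components of excess dimension, but there the annihilator of $\Psi$ might be the unit ideal. The abelian component is seen by no triangulation.

Finally, the annihilator of $\Psi$ in the uncompleted module $\mathcal H/\sum_e(c_e-q)\mathcal H$ generates an ideal lying between $\mathcal I_T$ and $\bigcap\mathcal I_\Sigma$. Theorem 4 determines it for tight triangulations. We do not know whether it is the same for all geometric ones.
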